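# A short proof of the horocyclic Brunn–Minkowski inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Assouline–Klartag inequality for horocyclic Minkowski sums in the hyperbolic plane, including its equality cases, without needle decomposition. We replace horocycles by circular arcs of fixed central angle. Interpolation along these arcs becomes linear on a quadric in $\mathbb C^2$, and Kantorovich duality reduces the problem to Minkowski's inequality for $2\times2$ determinants. This gives a one-parameter family of sharp inequalities, whose limit is the horocyclic one.

## 1. Introduction

Let $D$ be the unit disc with the hyperbolic metric $4|dz|^2/(1-|z|^2)^2$ and the standard orientation. (The other orientation is obtained by a reflection.) Areas and integrals on $D$ are hyperbolic. Fix $0<\lambda<1$.

An *oriented horocycle* is a constant-speed curve of signed geodesic curvature $1$. For $x\neq y$, put $m_0(x,y)=\gamma(\lambda)$, where $\gamma$ is the oriented horocycle with $\gamma(0)=x$ and $\gamma(1)=y$. Put $m_0(x,x)=x$. The horocyclic Minkowski sum is $[A:B]_\lambda=m_0(A\times B)$.

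**Theorem 1** (Assouline and Klartag [AK]). *For non-empty Borel sets $A,B\subseteq D$,*
$$\operatorname{Area}([A:B]_\lambda)^{1/2}\ \ge\ (1-\lambda)\operatorname{Area}(A)^{1/2}+\lambda\operatorname{Area}(B)^{1/2}.$$
*Equality holds if $A$ and $B$ are concentric discs, or if one of them is a singleton.*

### Previous proofs

The proof in [AK] realizes horocycles as the geodesics of a Finsler metric and applies Klartag's needle decomposition [K]. It needs the Lipschitz regularity of transport rays, a disintegration of area along the rays, mass balance on rays and on their ends, a computation of the needle densities, and a directed one-dimensional Borell–Brascamp–Lieb inequality.

Assouline has extended the theorem to sprays on surfaces [A1], to autonomous Lagrangians and complex hyperbolic space [A2], and to magnetic geodesics [A3]. These are all the proofs I know of, and each rests on a needle decomposition.

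### What is new

The proof below uses none of those ingredients, and no result from those papers. It also proves more.

Let $0<\tau<\pi$. Any two points $x\ne y$ are joined by a unique counterclockwise circular arc with central angle $2\tau$, because the chord of such an arc increases from $0$ to $\infty$ with the radius. Let $m_\tau(x,y)$ be the point a fraction $\lambda$ of the way along this arc, and put $m_\tau(x,x)=x$. Set
$$a=\frac{\sin((1-\lambda)\tau)}{\sin\tau},\qquad b=\frac{\sin(\lambda\tau)}{\sin\tau}.$$
For $\tau=0$ we use the limiting values $a=1-\lambda$ and $b=\lambda$.

**Theorem 2.** *For $0\le\tau<\pi$ and non-empty Borel sets $A,B\subseteq D$,*
$$\operatorname{Area}(m_\tau(A\times B))^{1/2}\ \ge\ a\operatorname{Area}(A)^{1/2}+b\operatorname{Area}(B)^{1/2}.\tag{1}$$
*Equality holds if $A$ and $B$ are concentric discs, or if one of them is a singleton.*

Theorem 1 is the case $\tau=0$. I have not found the case $\tau>0$ in the literature. Sections 2–4 contain the whole proof. Section 5 derives the functional inequality of [AK] as well.

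### Tools

Besides basic measure theory, we use three textbook facts.

**(T1) Kantorovich duality** [S, Chapter 1]. Let $\mu,\nu$ be Borel probability measures on compact metric spaces $A,B$, and let $c:A\times B\to\mathbb R$ be continuous. Then there are a probability measure $\kappa$ on $A\times B$ with marginals $\mu,\nu$, and continuous functions $\varphi,\psi$, such that $\varphi(x)+\psi(y)\le c(x,y)$ everywhere, with equality on $\operatorname{supp}\kappa$.

**(T2) Lipschitz maps** [EG, Chapter 3]. A Lipschitz map $T$ from a subset of $\mathbb R^2$ to $\mathbb R^n$ has a Lipschitz extension to $\mathbb R^2$, which is differentiable almost everywhere. If $n=2$, then $\int_{T(E)}u\le\int_E(u\circ T)\,|\det dT|$ for Borel $E$ and Borel $u\ge0$, with respect to Lebesgue measure.

**(T3) Minkowski's determinant inequality.** Symmetric positive semidefinite $2\times2$ matrices satisfy $\sqrt{\det(M+M')}\ge\sqrt{\det M}+\sqrt{\det M'}$.

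### Sources of the ideas

The plan follows McCann's transport proof of the Euclidean inequality [Mc]. The Lipschitz parametrization of an optimal plan by an intermediate point goes back to Minty and Mather; see [BB, MPW]. The symmetry of cyclically monotone linear maps is classical [R, §24].

Our quadric is three-dimensional anti-de Sitter space [BS], and lifting horocycles to it is an instance of the Kaluza–Klein construction. In a different setting, Assouline and Manini [AM, §1.4] raise the possibility of doing transport on such a lift, without pursuing it.

## 2. A linear model

On $\mathbb C^2$ put
$$\langle X,Y\rangle=X_1\overline{Y_1}-X_2\overline{Y_2},\qquad X\cdot Y=\operatorname{Re}\langle X,Y\rangle,\qquad \omega(X,Y)=\operatorname{Im}\langle X,Y\rangle .$$
The dot product is a real symmetric form of signature $(2,2)$, and $\omega$ is a constant $2$-form. Let
$$Q=\{X: X\cdot X=1\},\qquad \Pi(X)=X_2/X_1,\qquad \hat x=\frac{(1,x)}{\sqrt{1-|x|^2}}\quad(x\in D).$$
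The map $\Pi$ sends $Q$ onto $D$, and the points of $Q$ over $x$ are the vectors $e^{i\alpha}\hat x$. The group $U(1,1)$ preserves $\langle\cdot,\cdot\rangle$, acts transitively on $Q$, and induces exactly the orientation-preserving isometries of $D$. Moreover,
$$\Pi^*(\text{area form})=4\omega\quad\text{on }Q.\tag{2}$$
It suffices to check this at $(1,0)$. There, tangent vectors $\xi,\eta$ have imaginary first coordinates and $d\Pi(\xi)=\xi_2$, so both sides equal $4\operatorname{Im}(\overline{\xi_2}\eta_2)$.

Fix $0\le\tau<\pi$ and write $m=m_\tau$. Call a pair $(X,Y)\in Q\times Q$ **linked** if
$$X\cdot Y=\cos\tau\quad\text{and}\quad\omega(X,Y)\ge0.$$
Since $\operatorname{Re}(1-x\bar y)>0$ and $|1-x\bar y|^2=(1-|x|^2)(1-|y|^2)+|x-y|^2$, we can write
$$\langle\hat x,\hat y\rangle=\rho\, e^{i\delta}$$
with continuous real functions $\rho\ge1$ and $\delta$ on $D\times D$. Define two more continuous functions on $D\times D$:
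$$\Theta=\arccos\frac{\cos\tau}{\rho}\in[0,\pi),\qquad c=\Theta-\delta .$$
The function $c$ will be our transport cost. For $X=e^{i\alpha}\hat x$ and $Y=e^{-i\beta}\hat y$ we have
$$\langle X,Y\rangle=\rho\,e^{i\theta},\qquad\text{where }\theta=\alpha+\beta+\delta(x,y).\tag{3}$$
So this pair is linked exactly when $\theta\equiv\Theta$, that is, when $\alpha+\beta\equiv c(x,y)\pmod{2\pi}$. In particular, there is a linked pair over every $(x,y)$, unique up to a common phase.

**Lemma 3.** *If $(X,Y)$ is a linked pair over $(x,y)$, then $aX+bY\in Q$ and $\Pi(aX+bY)=m(x,y)$.*

*Proof.* By $U(1,1)$-invariance, it suffices to check one linked pair for each value of the distance from $x$ to $y$. For $s\ge0$ consider the following curve in $Q$:
$$G(t)=\begin{cases}(st+i,\ st)&\text{if }\tau=0,\\ (e^{-i\tau t}\cosh s,\ e^{i\tau t}\sinh s)&\text{if }\tau>0.\end{cases}$$
The product $\langle G(0),G(1)\rangle$ equals $1+is$ in the first case and $\cos\tau+i\sin\tau\cosh2s$ in the second. So $(G(0),G(1))$ is linked. Since $G''=-\tau^2G$, we have $G(\lambda)=aG(0)+bG(1)$.

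If $\tau=0$, then $\Pi(G(t))=st/(st+i)$. This is the image of the oriented horocycle $t\mapsto i+2st$ of the upper half-plane under the Cayley map $\zeta\mapsto(\zeta-i)/(\zeta+i)$. If $\tau>0$, then $\Pi(G(t))=e^{2i\tau t}\tanh s$, for $0\le t\le1$, is a counterclockwise arc with central angle $2\tau$. In both cases the distance between the endpoints takes every value in $[0,\infty)$ as $s$ varies. ∎

Thus $m_\tau(x,y)=\Pi(ae^{ic(x,y)}\hat x+b\hat y)$ is jointly continuous in $(\tau,x,y)\in[0,\pi)\times D\times D$. In particular, for Borel $A,B$ the set $m_\tau(A\times B)$ is analytic, hence Lebesgue measurable.

## 3. The transport argument

In this section $0<\tau<\pi$, so $\Theta>0$. We first show that two pairs with the same intermediate point can lower their total cost by exchanging partners.

**Lemma 4.** *If $(x,y)\ne(x',y')$ and $m(x,y)=m(x',y')$, then*
$$c(x,y')+c(x',y)<c(x,y)+c(x',y').$$

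*Proof.* Fix $Z\in Q$ over the common point, and put $s=\lambda\tau$ and $t=(1-\lambda)\tau$. A linked pair consists of two unit vectors at angle $\tau$ in a positive definite real plane, and $aX+bY$ divides that angle into $s$ and $t$. So the linked pairs with $aX+bY=Z$ are exactly
$$X_V=Z\cos s+V\sin s,\qquad Y_V=Z\cos t-V\sin t,$$
where $V$ ranges over
$$H=\{V\in Q:\ V\cdot Z=0,\ \omega(V,Z)\ge0\}.$$
The last condition comes from $\omega(X_V,Y_V)=\omega(V,Z)\sin\tau$.

An element of $U(1,1)$ taking $Z$ to $(1,0)$ takes $H$ to $\{(i\sqrt{1+|w|^2},\,w):w\in\mathbb C\}$. Hence $H$ is homeomorphic to a plane, and the Cauchy–Schwarz inequality gives $V\cdot V'>1$ for distinct $V,V'\in H$. Therefore
$$X_V\cdot Y_{V'}=\cos s\cos t-(V\cdot V')\sin s\sin t\ \le\ \cos\tau,\tag{4}$$
with strict inequality for $V\neq V'$.

Since $H$ is simply connected, we can write $X_V=e^{i\alpha_V}\hat x_V$ with $\alpha_V$ continuous in $V$. Put $y_V=\Pi(Y_V)$ and $\beta_V=c(x_V,y_V)-\alpha_V$, so that $Y_V=e^{-i\beta_V}\hat y_V$. Consider the continuous function
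$$\theta(V,V')=\alpha_V+\beta_{V'}+\delta(x_V,y_{V'})\qquad\text{on }H\times H.$$
By (3) and (4), $\cos\theta\le\cos\Theta(x_V,y_{V'})<1$, so $\theta$ never vanishes. On the diagonal $\theta=\Theta>0$, so $\theta>0$ everywhere. For $V\ne V'$, the strict inequality $\cos\theta<\cos\Theta$ now forces $\theta>\Theta$. In other words,
$$\alpha_V+\beta_{V'}>c(x_V,y_{V'}).$$
Adding the same inequality with $V$ and $V'$ exchanged gives
$$c(x_V,y_V)+c(x_{V'},y_{V'})>c(x_V,y_{V'})+c(x_{V'},y_V).$$
By Lemma 3, both given pairs have the form $(x_V,y_V)$, and the lemma follows. ∎

For a Lipschitz map $T$ between subsets of $D$, let $J_T$ be its absolute Jacobian with respect to hyperbolic area in the source and the target.

**Proposition 5.** *Let $f,g$ be Borel probability densities on compact sets $A,B\subset D$. There are a compact set $S\subset D$ and Lipschitz maps $x:S\to A$ and $y:S\to B$ with $m(x(z),y(z))=z$, such that*
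$$a\sqrt{J_x}+b\sqrt{J_y}\le1\quad\text{almost everywhere on }S,\tag{5}$$
$$\int_S\min\{(f\circ x)\,J_x,\ (g\circ y)\,J_y\}\ \ge\ 1.\tag{6}$$

*Proof.* **Step 1: the potentials give lifts to $Q$.** Apply (T1) to the densities $f,g$ and the cost $c$. If $(x,y)$ and $(x',y')$ lie in $\operatorname{supp}\kappa$, then
$$c(x,y)+c(x',y')=\varphi(x)+\psi(y')+\varphi(x')+\psi(y)\le c(x,y')+c(x',y).$$
By Lemma 4, $m$ is injective on $\operatorname{supp}\kappa$. So it maps $\operatorname{supp}\kappa$ homeomorphically onto a compact set $S$. Write the inverse as $z\mapsto(x(z),y(z))$, and define
$$X(z)=e^{i\varphi(x(z))}\,\widehat{x(z)},\qquad Y(z)=e^{-i\psi(y(z))}\,\widehat{y(z)},\qquad Z(z)=aX(z)+bY(z).$$
The pair $(X(z),Y(z))$ is linked, so $Z(z)\in Q$ and $\Pi(Z(z))=z$.

Since $\varphi+\psi\le c$, the angle $\theta$ in (3) for the pair $(X(z),Y(z'))$ satisfies $\theta\le\Theta$. For $z=z'$ we have $\theta=\Theta>0$. By continuity, $0<\theta\le\Theta$ when $z$ and $z'$ are close. Thus
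$$X(z)\cdot Y(z')\ge\cos\tau\quad\text{for all sufficiently close }z,z'\in S,\text{ with equality if }z=z'.\tag{7}$$

**Step 2: tangent vectors lie in one Euclidean plane.** Let $W_z$ be the orthogonal complement of $X(z)$ and $Y(z)$ for the dot product. These two vectors span a positive definite plane, so $W_z$ is a *negative definite* plane. This would fail for $\tau=0$.

Suppose that $z_n,z_n'\to z$ in $S$, that $h_n>0$, and that
$$\xi_n=\frac{X(z_n')-X(z_n)}{h_n}\to\xi,\qquad \eta_n=\frac{Y(z_n')-Y(z_n)}{h_n}\to\eta .$$
We claim that
$$\xi,\eta\in W_z\qquad\text{and}\qquad\xi\cdot\eta\le0.\tag{8}$$
Indeed, $\xi_n\cdot(X(z_n')+X(z_n))=0$, so $\xi\cdot X(z)=0$. For large $n$, (7) gives
$$\xi_n\cdot Y(z_n')\ \le\ 0\ \le\ \xi_n\cdot Y(z_n).$$
Taking limits gives $\xi\cdot Y(z)=0$. Subtracting gives $\xi_n\cdot\eta_n\le0$, so $\xi\cdot\eta\le0$. Exchanging the roles of $X$ and $Y$ shows that $\eta\in W_z$.

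**Step 3: $X$ and $Y$ are Lipschitz.** Otherwise there are $z_n,z_n'\in S$ such that, in Euclidean norms,
$$h_n:=|X(z_n')-X(z_n)|+|Y(z_n')-Y(z_n)|>n\,|z_n'-z_n|.$$
The $h_n$ are bounded. So along a subsequence we are in the situation of Step 2, with $(\xi,\eta)\ne(0,0)$. By (8), the vector $\zeta=a\xi+b\eta$ satisfies
$$\zeta\cdot\zeta\le a^2\,\xi\cdot\xi+b^2\,\eta\cdot\eta<0.$$
On the other hand, $d\Pi_{Z(z)}(\zeta)=\lim(z_n'-z_n)/h_n=0$. This means that $\zeta$ is a complex multiple of $Z(z)$, so $\zeta\cdot\zeta\ge0$, a contradiction. Hence $X$ and $Y$ are Lipschitz, and so are $x=\Pi\circ X$ and $y=\Pi\circ Y$.

**Step 4: proof of (5).** Extend $X$ and $Y$ to Lipschitz maps $\mathbb R^2\to\mathbb C^2$. Almost every $z\in S$ is a density point of $S$ at which both are differentiable. Fix such a point, and put
$$P=dX_z,\qquad R=dY_z,\qquad N=aP+bR.$$
Since $z$ is a density point, for each $v\in\mathbb R^2$ there are points $z+hv+o(h)$ in $S$ as $h\downarrow0$. Hence $d\Pi_{Z(z)}\circ N$ is the identity. Also, by (8), $P$ and $R$ take values in $W_z$, and $Pv\cdot Rv\le0$.

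Next, the bilinear form $Pv\cdot Rw$ is symmetric. To see this, take a closed polygon $v_0,v_1,\dots,v_k=v_0$. Let $X^j,Y^j$ be the values of $X,Y$ at points $z+hv_j+o(h)$ of $S$, with indices modulo $k$. For small $h$, (7) gives
$$\sum_j(X^j-X(z))\cdot(Y^{j+1}-Y^j)=\sum_j(X^j\cdot Y^{j+1}-\cos\tau)\ge0.$$
Divide by $h^2$ and let $h\to0$ to get $\sum_jPv_j\cdot R(v_{j+1}-v_j)\ge0$. Using polygons inscribed in the unit circle, we obtain $\oint Pv\cdot R\,dv\ge0$ for both orientations of the circle. These two integrals are $\pm\pi(Pe_1\cdot Re_2-Pe_2\cdot Re_1)$, which proves the symmetry.

Now regard $P,R,N$ as $2\times2$ matrices, using a hyperbolic orthonormal basis at $z$ and an orthonormal basis of $W_z$ for the inner product $-\xi\cdot\eta$. We have shown that $P^{\mathsf T}R$ is symmetric and positive semidefinite. Hence so are
$$N^{\mathsf T}P=aP^{\mathsf T}P+bR^{\mathsf T}P\qquad\text{and}\qquad N^{\mathsf T}R=aP^{\mathsf T}R+bR^{\mathsf T}R.$$
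Applying (T3) to $N^{\mathsf T}N=aN^{\mathsf T}P+bN^{\mathsf T}R$ gives
$$|\det N|\ \ge\ a\,|\det N\det P|^{1/2}+b\,|\det N\det R|^{1/2}.\tag{9}$$
The plane $W_z$ is tangent to $Q$ at each of $X(z)$, $Y(z)$ and $Z(z)$. On this plane $4\omega=C\det$ for some number $C$. So (2) gives
$$J_x=|C\det P|,\qquad J_y=|C\det R|,\qquad 1=|C\det N|.$$
Multiplying (9) by $|C|$ yields (5).

**Step 5: proof of (6).** Let $\sigma$ be the image of $\kappa$ under $m$. It is a probability measure on $S$, and its images under $x$ and $y$ have densities $f$ and $g$. For Borel $E\subseteq S$, (T2) gives
$$\sigma(E)\le\int_{x(E)}f\le\int_E(f\circ x)J_x,\qquad\text{and likewise}\qquad \sigma(S\setminus E)\le\int_{S\setminus E}(g\circ y)J_y .$$
Take $E=\{(f\circ x)J_x\le(g\circ y)J_y\}$ and add the two inequalities. ∎

## 4. Proof of Theorems 1 and 2

**Compact sets of positive area.** Let $\tau>0$, and apply Proposition 5 to the uniform densities on $A$ and $B$. Put
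$$\ell=\min\{J_x/\operatorname{Area}(A),\ J_y/\operatorname{Area}(B)\}.$$
By (5),
$$\big(a\operatorname{Area}(A)^{1/2}+b\operatorname{Area}(B)^{1/2}\big)^2\,\ell\le1\quad\text{almost everywhere on }S.$$
Integrate over $S$. Since $\int_S\ell\ge1$ by (6), and $S\subseteq m_\tau(A\times B)$, we obtain (1).

As $\tau\to0$, $m_\tau\to m_0$ uniformly on $A\times B$. So every open set containing the compact set $m_0(A\times B)$ also contains $m_\tau(A\times B)$ for small $\tau$. Outer regularity of area now gives (1) for $\tau=0$.

**Singletons.** Let $0\le\tau<\pi$. Put $r(x)=|x|/\sqrt{1-|x|^2}$, so that $r(\Pi(X))=|X_2|$ for $X\in Q$. In the coordinates $r$ and $\vartheta=\arg x$, the area element is $4r\,dr\,d\vartheta$. For a linked pair $(X,Y)$ over $(x,y)$, Lemma 3 gives
$$r(m(x,y))=|aX_2+bY_2|\le a\,r(x)+b\,r(y),\tag{10}$$
with equality if $x=0$ or $y=0$.

Thus the continuous map $y\mapsto m(0,y)$ multiplies $r$ by $b$. It also commutes with rotations, so by Fubini's theorem it multiplies areas by $b^2$. Likewise $x\mapsto m(x,0)$ multiplies areas by $a^2$. Any point can be moved to $0$ by an orientation-preserving isometry, so equality holds in (1) whenever $A$ or $B$ is a singleton.

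**General Borel sets.** If one of the sets has area zero, replace it by one of its points and use the singleton case. Otherwise apply (1) to compact subsets of $A$ and $B$ of positive area, and use inner regularity. This also covers sets of infinite area.

**Concentric discs.** Move the common centre to $0$, and let $r_0,r_1$ be the radii of $A,B$ in the coordinate $r$. Their areas are $4\pi r_0^2$ and $4\pi r_1^2$. By (10), $m(A\times B)$ has area at most $4\pi(ar_0+br_1)^2$. This is the reverse of (1), so equality holds. ∎

## 5. The functional form

Proposition 5 also gives the horocyclic Borell–Brascamp–Lieb inequality of [AK]. For $u,v>0$ let $M_p(u,v)=((1-\lambda)u^p+\lambda v^p)^{1/p}$, defined by continuity for $p=0,\pm\infty$.

**Corollary 6.** *Let $p\in[-1/2,\infty]$ and $q=p/(1+2p)\in[-\infty,1/2]$. Let $f,g,h:D\to[0,\infty)$ be measurable, with $F=\int f$ and $G=\int g$ finite and positive. Suppose that $h(m_0(x,y))\ge M_p(f(x),g(y))$ whenever $f(x)g(y)>0$. Then $\int h\ge M_q(F,G)$.*

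*Proof.* By Lusin's theorem, we may assume that $f$ and $g$ are positive and continuous on compact sets $A$ and $B$, and vanish elsewhere. Let $h_\tau(z)$ be the maximum of $M_p(f(x),g(y))$ over the pairs $(x,y)\in A\times B$ with $m_\tau(x,y)=z$, or $0$ if there are none. Then $h_0\le h$. By compactness, $(\tau,z)\mapsto h_\tau(z)$ is upper semicontinuous, bounded and compactly supported on $[0,1]\times D$. So Fatou's lemma gives $\int h\ge\limsup_{\tau\to0}\int h_\tau$.

For $0<\tau\le1$, apply Proposition 5 to $f/F$ and $g/G$, and let $\ell$ be the integrand in (6). By concavity of the sine, $a\ge1-\lambda$ and $b\ge\lambda$. So (5) gives $M_{1/2}(J_x,J_y)\le1$. By Hölder's inequality, almost everywhere on $\{\ell>0\}$,
$$h_\tau\ \ge\ M_p(f\circ x,\,g\circ y)\,M_{1/2}(J_x,J_y)\ \ge\ M_q\big((f\circ x)J_x,\,(g\circ y)J_y\big)\ \ge\ \ell\,M_q(F,G).$$
Integrating and using (6) gives $\int h_\tau\ge M_q(F,G)$. ∎
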